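# Tyler's M-estimator at every aspect ratio, without a small-ball assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the weights of Tyler's M-estimator for $n$ samples in $\mathbb R^p$. Suppose the data have independent sub-Gaussian coordinates, or satisfy convex concentration, up to a linear map. We show that for every $n>p$ all weights are within $\varepsilon$ of $1$, except with probability $Cn\exp(-c\varepsilon^2\min\{p,n-p\})$. The constants do not depend on $p/n$, and the exponent is optimal. No density or small-ball property is needed, which answers a question of Romanov, Kur and Nadler. We also identify the first-order term of each weight, find the exact size of the largest deviation for Gaussian data, and give a necessary and sufficient tail condition for i.i.d. coordinates.

## 1. Introduction

Let $x_i=\Sigma^{1/2}y_i$ for $1\le i\le n$. Here $\Sigma\succ0$, $n>p$, and the $y_i\in\mathbb R^p$ are independent with $\mathbb E y_iy_i^\top=I$. Tyler's estimator [Ty] and its weights $w\in(0,\infty)^n$ are defined by
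$$\widehat\Sigma=\frac1n\sum_i w_ix_ix_i^\top\succ0,\qquad w_i=\frac{p}{x_i^\top\widehat\Sigma^{-1}x_i},\qquad \sum_iw_i=n. \tag{1}$$
The last condition only fixes the scale. The weights do not depend on $\Sigma$. We set $\|w-\mathbf 1\|_\infty=\infty$ if (1) does not have exactly one solution. If $\|w-\mathbf 1\|_\infty\le\varepsilon$, then $\widehat\Sigma$ lies between $1-\varepsilon$ and $1+\varepsilon$ times the sample covariance matrix in the semidefinite order.

### Previous results

The strongest bounds on the weights that we know of are due to Romanov, Kur and Nadler [RKN]. They consider i.i.d. centered $y_i$ from three classes:

- **SG:** independent sub-Gaussian coordinates;
- **CCP:** convex 1-Lipschitz functions of $y_i$ are uniformly sub-Gaussian about their means;
- **LC:** log-concave distributions.

For SG and CCP they also assume a density and the *small-ball property* $\Pr(|\langle y_i,\theta\rangle-z|\le t)\le C_0t$ for all unit $\theta$, all $z$ and all $t>0$. With constants depending on $p/n$, and for small $\varepsilon$, their Theorem 2 gives
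$$\Pr(\|w-\mathbf 1\|_\infty>\varepsilon)\le
\begin{cases}Cn^2\exp(-c\min\{n\varepsilon^2,\sqrt n\})&\text{(SG, CCP)},\\ Cn^2\exp(-c\Psi_p\min\{\sqrt n\,\varepsilon,n^{1/4}\})&\text{(LC)}.\end{cases} \tag{2}$$
Here $\Psi_p^{-2}$ is the supremum of the Poincaré constants of isotropic log-concave laws on $\mathbb R^p$. The recent preprint [BKL] proves the KLS conjecture, $\Psi_p\ge c$. This removes $\Psi_p$ from (2), but not the caps $\sqrt n$ and $n^{1/4}$. The small-ball property is also used in [RKN] for Maronna's estimator and the regularized Tyler estimator, and the authors ask whether it can be removed.

Earlier, Zhang, Cheng and Singer [ZCS] stated an uncapped bound for Gaussian data with $p/n$ fixed, but [RKN] found a gap in its proof. Franks and Moitra [FM] and Lau and Ramachandran [LR] bound the distance from $\widehat\Sigma$ to $\Sigma$, the latter optimally. Their results require elliptical data and $n\ge Cp$ with $C$ large.

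### New results

Put
$$d=n-p,\qquad \gamma=\frac pn,\qquad q=1-\gamma,\qquad m=\frac{pd}{n}.$$
Then $\frac12\min\{p,d\}\le m\le\min\{p,d\}$. Define the leverage scores and their normalized deviations by
$$h_i=x_i^\top\Big(\sum_jx_jx_j^\top\Big)^{-1}x_i,\qquad \rho_i=\frac{h_i-\gamma}{\gamma q}.$$
Our only further assumption is
$$\mathbb E|\langle y_i,\theta\rangle|^3\le L\quad\text{for all $i$ and all unit vectors }\theta. \tag{M}$$
The samples need not be centered or identically distributed. The failure probability is expressed through
$$\delta(s)=\max_i\sup_B\Pr\Big(\big|\,|By_i|-\|B\|_F\big|>s\|B\|\Big),$$
where $B$ ranges over deterministic matrices with $p$ columns.

**Theorem 1.** Assume (M). There are $c,C,\varepsilon_0>0$, depending only on $L$, such that the following holds for all $n>p$ and $m^{-1/2}\le\varepsilon\le\varepsilon_0$. Write $\delta=\delta(\varepsilon\sqrt m)$.

(a) With probability at least $1-11n\delta-Cne^{-cd}$, Tyler's estimator exists and is unique, $\|\rho\|_\infty\le C\varepsilon$, and
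$$c\|\rho\|_\infty\le\|w-\mathbf 1\|_\infty\le C\|\rho\|_\infty .$$

(b) Outside a further event of probability at most $2n^2\delta$,
$$\max_i|w_i-1+\rho_i|\le C\varepsilon^2 .$$

**Corollary 2.** For all $n>p$ and $0<\varepsilon\le1$,
$$\Pr(\|w-\mathbf 1\|_\infty>\varepsilon)\le
\begin{cases}Cn\exp(-cm\varepsilon^2)&\text{(SG, CCP)},\\ Cn\exp(-c\Psi_p\sqrt m\,\varepsilon)&\text{(LC)}.\end{cases}$$
No density or small-ball property is assumed. The constants depend only on the SG or CCP constant, and are universal for LC. The same bounds hold in the normalization of [RKN], that is, for $p^{-1}\operatorname{tr}\Sigma$ times the weights scaled so that $\operatorname{tr}\widehat\Sigma=p$.

Corollary 2 removes both caps in (2). It covers discrete data such as random sign vectors, and it allows $p/n\to0$ and $p/n\to1$. The next theorem shows that its first bound is sharp.

**Theorem 3.** Let the $y_i$ be standard Gaussian.

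(a) For all $n>p$ and $0<\varepsilon\le\frac12$, we have $\Pr(\|w-\mathbf 1\|_\infty>\varepsilon)\ge ce^{-Cm\varepsilon^2}$, with universal constants.

(b) Let $n\to\infty$ with $p=p(n)<n$ arbitrary. Then $\|w-\mathbf 1\|_\infty\to0$ in probability if and only if $m/\log n\to\infty$. In that case
$$\sqrt{m/\log n}\;\|w-\mathbf 1\|_\infty\to2\quad\text{in probability}.$$

**Theorem 4.** Let all coordinates of all $y_i$ be independent copies of a fixed variable $\xi$ with mean $0$ and variance $1$. Let $n\to\infty$ with $p(n)/n\to\gamma_0\in(0,1)$. Then $\|w-\mathbf 1\|_\infty\to0$ in probability if and only if $t^4\Pr(|\xi|>t)\to0$ as $t\to\infty$.

Section 8 removes the small-ball property for Maronna's estimator and the regularized Tyler estimator as well.

### Method

As in [ZCS, RKN], we linearize (1) and invert the linearization in the sup norm. In our coordinates it is $I-K$ for a stochastic matrix $K$. The earlier argument needs more than half of the entries in each row to be at least $c/n$, and uses the small-ball property to get this. We need only a small fixed fraction of such entries, and obtain it from restricted invertibility. Concentration of norms then shows that two steps of $K$ spread every row over most indices.

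## 2. A deterministic lemma

We take $\Sigma=I$ and put $\tau=p/d=\gamma/q$. Let $Y_J$ be the matrix with rows $y_j^\top$, $j\in J$. Write
$$S=\sum_jy_jy_j^\top,\quad S_{-J}=S-Y_J^\top Y_J,\quad P_{ij}=y_i^\top S^{-1}y_j,\quad \theta_i=S_{-i}^{-1}y_i,\quad g_i=\langle y_i,\theta_i\rangle .$$
In this section assume that all $S_{-i}$ are invertible and all $y_i\neq0$.

The matrix $P$ is an orthogonal projection of rank $p$ with diagonal $(h_i)$. The Sherman–Morrison formula gives
$$h_i=\frac{g_i}{1+g_i},\qquad S^{-1}y_i=(1-h_i)\theta_i,\qquad y_i^\top S_{-j}^{-1}y_l=P_{il}+\frac{P_{ij}P_{jl}}{1-h_j}. \tag{3}$$
Define $K_{ii}=0$ and
$$K_{ij}=\frac{\langle\theta_i,y_j\rangle^2}{g_i}=\frac{P_{ij}^2}{h_i(1-h_i)}\qquad(j\ne i). \tag{4}$$
Each row of $K$ sums to $1$. Let $\operatorname{osc}f=\max_if_i-\min_if_i$, which is a norm on $\mathbb R^n/\mathbb R\mathbf 1$. Set
$$r_i=\log\frac{\tau}{g_i}=\log\frac{1-\gamma\rho_i}{1+q\rho_i}. \tag{5}$$
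Since $\sum_i\rho_i=0$, we have $\min r\le0\le\max r$.

**Lemma 5.** There are absolute constants $c_0,C_0$ with the following properties.

(i) If $w$ solves (1) and $t_i=\log w_i$, then $\operatorname{osc}r\le2\operatorname{osc}t$.

(ii) Suppose that $D\ge1$, that $\operatorname{osc}f\le D\operatorname{osc}(f-Kf)$ for all $f$, and that $\operatorname{osc}r\le c_0/D^2$. Then (1) has a unique solution, and
$$\operatorname{osc}t\le2D\operatorname{osc}r,\qquad \operatorname{osc}(t-r)\le D\operatorname{osc}(Kr)+4C_0D^3(\operatorname{osc}r)^2 .$$

*Proof.* Let $S(t)=\sum_je^{t_j}y_jy_j^\top$, define $S_{-i}(t)$ likewise, and put
$$\Phi_i(t)=\log\tau-\log\big(y_i^\top S_{-i}(t)^{-1}y_i\big).$$
Up to scale, (1) says that $e^{t_i}y_i^\top S(t)^{-1}y_i=\gamma$ for all $i$. By Sherman–Morrison this is equivalent to $\Phi(t)=t$. It is enough that $\Phi(t)-t$ be a constant vector: the numbers $e^{t_i}y_i^\top S(t)^{-1}y_i$ are then equal, and they sum to $p$.

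We have $\Phi(0)=r$, and $\Phi$ commutes with adding constants. Its Jacobian $K(t)$ is the matrix (4) formed from the vectors $e^{t_j/2}y_j$. This matrix is stochastic, so $\Phi$ is 1-Lipschitz for $\operatorname{osc}$. Now (i) follows from $r=\Phi(0)-\Phi(t)+t$.

For (ii), fix $i$. Put $V=Y_{[n]\setminus i}S_{-i}^{-1/2}$, $z=S_{-i}^{-1/2}y_i$ and $E=\operatorname{diag}(e^{t_j})_{j\ne i}$. Row $i$ of $K(t)$ consists of the squared coordinates of $u(t)/|u(t)|$, where
$$u(t)=E^{1/2}V(V^\top EV)^{-1}z .$$
Since $V^\top V=I$, we have $|u(0)|=|z|$, and $|u(t)-u(0)|\le C\|t\|_\infty|z|$ for $\|t\|_\infty\le1$. For unit vectors $v,v'$ we have $\sum_j|v_j^2-v_j'^2|\le2|v-v'|$. Adding a constant to $t$ does not change $K(t)$. Hence, for an absolute $C_0\ge1$,
$$\max_i\sum_j|K_{ij}(t)-K_{ij}|\le C_0\operatorname{osc}t\qquad\text{when }\operatorname{osc}t\le1 .$$
It follows that $N(t)=\Phi(t)-r-Kt$ is $C_0R$-Lipschitz on the ball $\{\operatorname{osc}t\le R\}$, for each $R\le1$. Also $N(0)=0$.

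Take $R=1/(2C_0D)$ and $c_0=1/(8C_0)$. On $\mathbb R^n/\mathbb R\mathbf 1$, the map $t\mapsto(I-K)^{-1}(r+N(t))$ is a $\frac12$-contraction of this ball into itself. Its fixed point gives a solution of (1) with $\operatorname{osc}t\le2D\operatorname{osc}r\le R/2$. The second estimate follows from $(I-K)(t-r)=Kr+N(t)$.

Finally, the solutions of $\Phi(t)=t$ are the critical points of $\log\det S(t)-\gamma\sum_i t_i$. This function is convex by the Cauchy–Binet formula, so the solutions form a convex set. Our solution is isolated modulo constants, and is therefore unique. ∎

## 3. The smallest eigenvalue and the leverage scores

In Sections 3–6, all constants depend only on $L$, and $\varepsilon_0$ is chosen last. Put $s=\varepsilon\sqrt m\ge1$. Since $d\ge m\ge\varepsilon_0^{-2}$, we may assume that $d$ exceeds any given constant.

Let $B$ be a matrix determined by the samples other than $y_i$. We say that $y_i$ *passes the test* $B$ if
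$$\big|\,|By_i|-\|B\|_F\big|\le s\|B\| .$$
Each test fails with probability at most $\delta$. If the definition of $B$ involves the inverse of a singular matrix, we set $B=0$.

Put $\kappa=1/(8L^2)$. For every deterministic $A\succeq0$,
$$\Pr\big(y_i^\top Ay_i\ge\tfrac12\operatorname{tr}A\big)\ge\kappa. \tag{6}$$
Indeed, for $A\ne0$ the variable $X=y_i^\top Ay_i/\operatorname{tr}A$ has mean $1$, and $\mathbb EX^{3/2}\le L$ by convexity. Hölder's inequality gives $\frac12\le L^{2/3}\Pr(X\ge\frac12)^{1/3}$.

Set $\eta=\kappa^2/2240$ and $\lambda=\eta d^2/n=\eta m/\tau$. We will use the identities
$$\frac{s}{\sqrt\lambda}=\varepsilon\sqrt{\tau/\eta},\qquad \frac s\lambda=\frac{\varepsilon\tau}{\eta\sqrt m},\qquad \frac{\tau}{nq^2}=\frac{\tau^2}{m}. \tag{7}$$

**Lemma 6.** There is an event $\mathcal E_0$ with $\Pr(\mathcal E_0^c)\le n\delta$ such that, for every fixed $J$ with $|J|\le\eta d$,
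$$\Pr\big(\mathcal E_0\cap\{\lambda_{\min}(S_{-J})<\lambda\}\big)\le e^{-\kappa d/64}.$$

*Proof.* Let $n_1=p+\lceil d/2\rceil$ and $A=\sum_{j\le n_1}y_jy_j^\top$. Put $R=(A+\lambda I)^{-1}$ and $R_j=(A-y_jy_j^\top+\lambda I)^{-1}$. Let $\mathcal E_0$ be the event that $y_j$ passes the test $R_j^{1/2}$ for every $j\le n_1$.

With $\omega_j=y_j^\top R_jy_j$ we have $\sum_{j\le n_1}\omega_j/(1+\omega_j)=\operatorname{tr}(AR)\le p$. So some $\omega_j$ is at most $p/(n_1-p)\le2\tau$. On $\mathcal E_0$, if $\varepsilon^2\le\eta$,
$$\operatorname{tr}R\le\operatorname{tr}R_j\le\big(\sqrt{2\tau}+s/\sqrt\lambda\big)^2\le6\tau .$$
Delete from $A$ the terms indexed by $J$, and call the result $A_0$. Each deletion increases the trace of the resolvent by at most $1/\lambda$. Thus
$$\operatorname{tr}(A_0+\lambda I)^{-1}\le6\tau+1/q\le\varphi:=7/q .$$

We now add the samples $y_j$ with $j>n_1$ and $j\notin J$, one at a time. There are at least $d/4$ of them. We use the barrier method of [BSS, SV]. Starting from $(A_0,-\lambda)$, we maintain a pair $(A',\beta)$ with
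$$A'\succ\beta I,\qquad \operatorname{tr}(A'-\beta I)^{-1}\le\varphi .$$
Let $\Delta=\kappa/(10\varphi)$ and $M=(A'-(\beta+\Delta)I)^{-1}$. Since $A'-\beta I\succeq\varphi^{-1}I\succeq2\Delta I$,
$$M\succ0,\qquad \operatorname{tr}M\le2\varphi,\qquad \operatorname{tr}M\le\varphi+\Delta\operatorname{tr}M^2 .$$
Call the next sample $y$ a success if $y^\top M^2y\ge\frac12\operatorname{tr}M^2$ and $y^\top My\le4\varphi/\kappa$. By (6) and Markov's inequality, this has conditional probability at least $\kappa/2$. After a success,
$$\operatorname{tr}\big(A'+yy^\top-(\beta+\Delta)I\big)^{-1}=\operatorname{tr}M-\frac{y^\top M^2y}{1+y^\top My}\le\operatorname{tr}M-\Delta\operatorname{tr}M^2\le\varphi,$$
so we may raise $\beta$ by $\Delta$. After a failure we leave $\beta$ unchanged.

By Chernoff's bound, there are at least $\kappa d/16$ successes except with probability $e^{-\kappa d/64}$. The final barrier is then at least $-\lambda+\kappa d\Delta/16=\lambda$. ∎

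Let $\mathcal G$ be the event that:

- $\mathcal E_0$ holds;
- $S_{-i}\succeq\lambda I$ for every $i$;
- every $y_i$ passes the tests $S_{-i}^{-1/2}$ and $S_{-i}^{-1}$.

Then $\Pr(\mathcal G^c)\le3n\delta+ne^{-cd}$.

**Lemma 7.** On $\mathcal G$ we have $\|\rho\|_\infty\le C\varepsilon$. Moreover, for every $i$, each of the ratios
$$\frac{g_i}{\tau},\qquad\frac{h_i}{\gamma},\qquad\frac{1-h_i}{q},\qquad\frac{|\theta_i|^2}{\tau^2/m},\qquad\frac{|S^{-1}y_i|^2}{\tau/n}$$
equals $1+O(\varepsilon)$.

*Proof.* The matrix $S_{-i}^{-1}-S^{-1}$ is positive semidefinite, with rank at most one and norm at most $1/\lambda$. The tests and (7) therefore give
$$\sqrt{g_i}=\sqrt{\operatorname{tr}S^{-1}}+O(\varepsilon\sqrt\tau),\qquad |\theta_i|=\|S^{-1}\|_F+O(\varepsilon\tau/\sqrt m). \tag{8}$$
Since $\sum_ig_i/(1+g_i)=p$, we have $\min g_i\le\tau\le\max g_i$. So $\operatorname{tr}S^{-1}$ and all $g_i$ equal $\tau(1+O(\varepsilon))$. This gives the claims about $h_i$ and $1-h_i$, and hence about $\rho_i=h_i/\gamma-(1-h_i)/q$.

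Next, by (3),
$$\sum_i(1-h_i)^2|\theta_i|^2=\sum_i|S^{-1}y_i|^2=\operatorname{tr}S^{-1}.$$
By (7), the average of the $|\theta_i|^2$ is thus $(1+O(\varepsilon))\tau^2/m$. By (8), the same holds for each $|\theta_i|^2$. The last claim follows from (3). ∎

## 4. Every row of $K$ is spread out

We use the restricted invertibility theorem of Marcus, Spielman and Srivastava [MSS, Theorem 4.1], stated here for Gram matrices.

> Let $H\succeq0$ be a nonzero $N\times N$ matrix, and let $\nu=(\operatorname{tr}H)^2/\operatorname{tr}H^2$. For every positive integer $k'\le\nu$ there is a set $T$ of size $k'$ with
> $$\lambda_{\min}(H_{TT})\ge\big(1-\sqrt{k'/\nu}\big)^2\operatorname{tr}H/N .$$

**Lemma 8.** There are constants $a,b>0$ with the following property. On $\mathcal G$, outside an event of probability $Cne^{-cd}$, every row of $K$ has at least $b(n-1)$ entries that are at least $a/n$.

*Proof.* Choose $b\le\eta/2$ so small that the binary entropy of $25b$, in natural logarithms, is at most $\kappa/32$. Put
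$$a=\kappa b^4/64,\qquad k=\lfloor bd\rfloor,\qquad k'=\lfloor(1-24b)k\rfloor .$$
For large $d$ we have $k'\ge(1-25b)k\ge k/2$, and so $\binom{k}{k'}\le e^{\kappa k/32}$.

Fix $i$. Call an index $l\ne i$ *small* if $K_{il}<a/n$. Let $\mathcal B_i$ be the event that $\mathcal G$ holds and fewer than $b(n-1)$ indices $l\ne i$ are not small. On $\mathcal G$, the matrix
$$\Pi=I-Y_{[n]\setminus i}\,S_{-i}^{-1}\,Y_{[n]\setminus i}^\top$$
is a projection of rank $d-1$. By (3) and (4), $\Pi_{ll}=1-h_l-h_iK_{il}$. Since $a/n\le q/d$, Lemma 7 gives $|\Pi_{ll}/q-1|\le b$ for small $l$.

For a $k$-subset $J$ of $[n]\setminus i$, let $\mathcal F_J$ be the event that $\mathcal G$ holds and $J$ contains a set $T$ of $k'$ small indices with
$$\Pi_{TT}\succeq b^2qI. \tag{9}$$

*Step 1: on $\mathcal B_i$, the event $\mathcal F_J$ holds for at least half of all $J$.*

Fix the data, and choose $J$ uniformly at random. Let $J_1$ be the set of its small indices. Then
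$$\mathbb E_J|J\setminus J_1|\le bk,\qquad \mathbb E_J\sum_{l\ne l'\in J}\Pi_{ll'}^2\le\Big(\frac k{n-1}\Big)^2d\le2bkq^2 .$$
With probability at least $\frac12$, neither quantity exceeds four times its bound. In that case $H=\Pi_{J_1J_1}$ satisfies
$$\frac{(\operatorname{tr}H)^2}{\operatorname{tr}H^2}\ge\frac{(1-4b)^2(1-b)^2}{(1+b)^2+8b}\,k\ge(1-21b)k .$$
Restricted invertibility now gives $T\subset J_1$ of size $k'$ with
$$\lambda_{\min}(\Pi_{TT})\ge(1-\sqrt{1-3b})^2(1-b)q\ge b^2q .$$
This proves Step 1. By Fubini's theorem, $\Pr(\mathcal B_i)\le2\max_J\Pr(\mathcal F_J)$.

*Step 2: $\Pr(\mathcal F_J)\le Ce^{-cd}$ for each fixed $J$.*

By Lemma 6 we may assume $S_{-(J\cup i)}\succeq\lambda I$, at a cost of $e^{-\kappa d/64}$. Let $T$ be as in the definition of $\mathcal F_J$, and put
$$M=S_{-(T\cup i)}\succeq\lambda I,\qquad \theta=M^{-1}y_i,\qquad G=Y_TM^{-1}Y_T^\top,\qquad u=Y_T\theta_i .$$
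Woodbury's formula gives $\Pi_{TT}=(I+G)^{-1}$. By (9), $\|I+G\|\le1/(b^2q)$. The indices in $T$ are small and $g_i\le2\tau$, so $|u|^2\le2a\tau k/n$.

The identity $M\theta=y_i=(M+Y_T^\top Y_T)\theta_i$ yields
$$\theta-\theta_i=M^{-1}Y_T^\top u,\qquad Y_T\theta=(I+G)u .$$
From the first formula,
$$|\theta-\theta_i|^2\le\frac{u^\top Gu}{\lambda}\le\frac{2a}{\eta b^2}\cdot\frac kd\cdot\frac{\tau^2}{m}\le\frac{\tau^2}{100m}.$$
Lemma 7 then gives $|\theta|^2\ge\tau^2/(2m)$. From the second formula and (7),
$$|Y_T\theta|^2\le\frac{2a\tau k}{b^4q^2n}\le\frac{\kappa k}{16}|\theta|^2,\qquad\theta\ne0. \tag{10}$$

We now bound the probability of (10) for a fixed set $T$, without conditioning on $\mathcal F_J$. The vector $\theta=S_{-(T\cup i)}^{-1}y_i$ is independent of $(y_l)_{l\in T}$. Apply (6) and Chernoff's bound conditionally on $\theta$. Except with probability $e^{-\kappa k'/8}\le e^{-\kappa k/16}$, at least $\kappa k'/2$ indices $l\in T$ satisfy $\langle y_l,\theta\rangle^2\ge|\theta|^2/2$. Then $|Y_T\theta|^2\ge\kappa k|\theta|^2/8$, so (10) fails.

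A union bound over $T\subset J$ gives $\Pr(\mathcal F_J)\le e^{-\kappa d/64}+e^{-\kappa k/32}$. Summing over $i$ finishes the proof. ∎

## 5. Two-step mixing and the proof of Theorem 1(a)

**Lemma 9.** There is a constant $D\ge1$ with the following property. Outside an event of probability $8n\delta$, if $\mathcal G$ and the conclusion of Lemma 8 hold, then $\operatorname{osc}f\le D\operatorname{osc}(f-Kf)$ for all $f\in\mathbb R^n$.

*Proof.* Put $\sigma^2=a\gamma q/(8n)$. For $i\ne j$ define
$$A_{ij}=\{l\notin\{i,j\}:|y_i^\top S_{-j}^{-1}y_l|\ge\sigma\},\qquad B_{ij}=Y_{A_{ij}}S_{-j}^{-1}.$$
These do not depend on $y_j$. For fixed $i$, Markov's inequality shows that more than $n/8$ of the $y_j$ fail their test $B_{ij}$ with probability at most $8\delta$. We exclude these $n$ events. For each $i$, at least $3n/4$ indices $j\ne i$ then pass.

We claim that whenever $y_j$ passes the test $B_{ij}$,
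$$(K+K^2)_{ij}\ge c_1/n,\qquad c_1=2^{-11}ab. \tag{11}$$
By Lemma 7, all $h_l(1-h_l)$ lie in $[\gamma q/2,2\gamma q]$. If $|P_{ij}|\ge\sigma/4$, then $K_{ij}\ge a/(256n)$ and (11) holds. So assume $|P_{ij}|<\sigma/4$.

Since $I-P\succeq0$, for $l\ne j$ we have $|P_{jl}|\le\sqrt{(1-h_j)(1-h_l)}\le2(1-h_j)$. By (3),
$$|y_i^\top S_{-j}^{-1}y_l-P_{il}|\le\sigma/2 .$$
This has two consequences for $A=A_{ij}$.

- Every $l\in A$ has $|P_{il}|\ge\sigma/2$, and hence $K_{il}\ge a/(64n)$.
- If $K_{il}\ge a/n$, then $|P_{il}|\ge2\sigma$, so $l\ne j$ and $l\in A$. Hence $|A|\ge b(n-1)$.

By Lemma 7, $\|Y_AS^{-1}\|_F^2\ge b\tau/2$. Both $B_{ij}$ and $Y_AS^{-1}$ have operator norm at most $\lambda^{-1/2}$. Their difference has rank at most one, so its Frobenius norm is at most $2\lambda^{-1/2}$. The test and (7) give
$$|B_{ij}y_j|\ge\sqrt{b\tau/2}-(s+2)/\sqrt\lambda\ge\tfrac12\sqrt{b\tau}.$$
Therefore $\sum_{l\in A}K_{jl}=|B_{ij}y_j|^2/g_j\ge b/8$. By (4), $K_{lj}\ge K_{jl}/4$. Thus
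$$(K^2)_{ij}\ge\sum_{l\in A}K_{il}K_{lj}\ge\frac a{64n}\cdot\frac b{32},$$
which proves (11).

Consider the stochastic matrix $W=(K+K^2)/2$. Any two of its rows are both at least $c_1/(2n)$ on a common set of at least $n/2$ indices. Subtracting this common part gives Dobrushin's bound
$$\operatorname{osc}(Wf)\le(1-c_1/4)\operatorname{osc}f .$$
Since $I-W=(I+K/2)(I-K)$,
$$\frac{c_1}4\operatorname{osc}f\le\operatorname{osc}(f-Wf)\le\frac32\operatorname{osc}(f-Kf).\qquad∎$$

*Proof of Theorem 1(a).* The exceptional events have total probability at most $11n\delta+Cne^{-cd}$. Outside them, $\|\rho\|_\infty\le C\varepsilon$. By (5), $r_i=-\rho_i+O(\rho_i^2)$, so $\operatorname{osc}r\asymp\|\rho\|_\infty$.

Lemmas 5 and 9 give existence, uniqueness, and $\operatorname{osc}t\asymp\operatorname{osc}r$. The normalization $\sum_i e^{t_i}=n$ forces $\min t\le0\le\max t$. Hence $\|w-\mathbf 1\|_\infty\asymp\operatorname{osc}t$. ∎

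## 6. Proof of Theorem 1(b)

For $l\ne i$, define
$$v_{il}=S_{-i}^{-1}y_l,\qquad \rho^{(i)}_l=\frac{y_l^\top S_{-i}^{-1}y_l-\gamma}{\gamma q}.$$
Let $B_i^\pm$ be the matrix with rows $\big(\rho^{(i)}_l\big)_\pm^{1/2}v_{il}^\top$, $l\ne i$, where $(\cdot)_\pm$ denotes the positive or negative part. None of these depends on $y_i$. We require each $y_i$ to pass the tests $B_i^+$, $B_i^-$ and $v_{il}^\top$ for all $l\ne i$. This costs at most $2n^2\delta$ in probability. We also work on the event from part (a).

Sherman–Morrison gives $v_{il}=S^{-1}y_l+(1-h_i)\langle y_i,v_{il}\rangle\theta_i$. The test gives $|\langle y_i,v_{il}\rangle|\le2s|v_{il}|$. By Lemma 7, the second term in the formula for $v_{il}$ has norm at most $Cqs\tau m^{-1/2}|v_{il}|\le C\varepsilon|v_{il}|$. Therefore
$$|v_{il}|^2=\frac\tau n(1+O(\varepsilon)),\qquad K_{il}\le\frac{Cs^2}n,\qquad \rho_l^{(i)}-\rho_l=\frac{h_iK_{il}}{\gamma q}=O\Big(\frac{s^2}d\Big)=O(\varepsilon^2).$$
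In particular, $\|B_i^\pm\|_F^2\le C\varepsilon\tau$. Since $\sum_{l\ne i}v_{il}v_{il}^\top=S_{-i}^{-1}$, we also have $\|B_i^\pm\|^2\le C\varepsilon/\lambda$. The tests and (7) give $|B_i^\pm y_i|^2=\|B_i^\pm\|_F^2+O(\varepsilon^2\tau)$. Subtracting,
$$g_i\sum_{l\ne i}K_{il}\rho_l^{(i)}=\sum_{l\ne i}\rho_l^{(i)}|v_{il}|^2+O(\varepsilon^2\tau)=\frac\tau n\sum_{l\ne i}\rho_l^{(i)}+O(\varepsilon^2\tau).$$
The last sum equals $(p-(n-1)\gamma)/(\gamma q)=1/q$, and $1/(nq)=1/d\le\varepsilon^2$. Hence $\|K\rho\|_\infty=O(\varepsilon^2)$.

Since $r=-\rho+O(\varepsilon^2)$, Lemma 5 gives $\operatorname{osc}(t+\rho)=O(\varepsilon^2)$. Also $w_i-1=t_i+O(\varepsilon^2)$. So the vector $w-\mathbf 1+\rho$ has oscillation $O(\varepsilon^2)$. Its coordinates sum to zero, so each of them is $O(\varepsilon^2)$. ∎

## 7. Consequences and sharpness

### Proof of Corollary 2

All three classes satisfy (M); for LC this follows from Borell's lemma. For SG, the Hanson–Wright inequality gives $\delta(s)\le2e^{-cs^2}$ [RV, Theorem 2.1].

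In general, $y\mapsto|By|$ is convex and $\|B\|$-Lipschitz. Its second moment is $\|B\|_F^2$, so its mean differs from $\|B\|_F$ by at most its standard deviation. This gives $\delta(s)\le Ce^{-cs^2}$ for CCP. For LC, the Poincaré inequality implies exponential concentration of Lipschitz functions [GM], and so $\delta(s)\le Ce^{-c\Psi_ps}$.

Apply Theorem 1(a) with $\varepsilon/C'$ in place of $\varepsilon$, where $C'$ is a large constant. The term $e^{-cd}$ is absorbed because $d\ge m$. If $\varepsilon/C'<m^{-1/2}$, the claimed bounds are trivial for large $C$.

In the normalization of [RKN], the weights are $w_i/(n^{-1}\sum_jw_j\zeta_j)$, where $\zeta_j=|x_j|^2/\operatorname{tr}\Sigma$. So it suffices to control $n^{-1}\sum_j\zeta_j$.

- For SG and CCP, $\zeta_j$ has mean one and is a convex combination of squares of sub-Gaussian variables. Bernstein's inequality bounds the probability of a deviation $\varepsilon$ by $2e^{-cn\varepsilon^2}$.
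- For LC, $(\sum_j\zeta_j)^{1/2}$ is a 1-Lipschitz function of $(y_1,\dots,y_n)$ with second moment $n$. Tensorizing the Poincaré inequality gives the bound $Ce^{-c\Psi_p\sqrt n\varepsilon}$. ∎

### Proof of Theorem 3

(a) If $\|w-\mathbf 1\|_\infty\le\varepsilon\le\frac12$, then Lemma 5(i) gives
$$\|r\|_\infty\le\operatorname{osc}r\le2\log\frac{1+\varepsilon}{1-\varepsilon}\le5\varepsilon. \tag{12}$$
For Gaussian data, $g_1$ has Hotelling's law $\chi^2_p/\chi^2_d$, with independent numerator and denominator. So $r_1$ has the law of $\log(\chi_d^2/d)-\log(\chi_p^2/p)$.

Let $k=\min\{p,d\}\le2m$. The standard lower bound for chi-square tails gives $\Pr(\chi_k^2>ke^{5\varepsilon})\ge ce^{-Ck\varepsilon^2}$. The other chi-square variable is at most its mean with probability at least $\frac12$. When both events occur, (12) fails.

(b) The score $h_1$ has the law $\mathrm{Beta}(p/2,d/2)$. So $\rho_1$ has density proportional to
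$$(1+qz)^{p/2-1}(1-\gamma z)^{d/2-1}.$$
For $p,d\ge2$ this function is log-concave. For $|z|\le\frac12$ its logarithm is $-\frac m4z^2(1+O(|z|))+O(|z|)$. Hence, if $x\to0^+$ and $mx^2\to\infty$,
$$\Pr(\pm\rho_1>x)=\exp\big(-(1+o(1))mx^2/4\big). \tag{13}$$
For such $x$, put $\pi=\Pr(\rho_1>x)$. We claim that
$$n\pi\to\infty\quad\Longrightarrow\quad\Pr(\max_i\rho_i>x)\to1. \tag{14}$$

Let $h'=y_2^\top S_{-1}^{-1}y_2\ge h_2$ and $\rho'=(h'-\gamma)/(\gamma q)$. The variable $h'$ depends only on the column space of $Y_{[n]\setminus1}$. By rotation invariance, this space is independent of $(S_{-1},y_1)$. Thus $\rho'$ is independent of $\rho_1$.

The law of $h'$ is $\mathrm{Beta}(p/2,(d-1)/2)$. By Jensen's inequality, its density relative to the law of $h_1$ satisfies
$$\frac{(1-h)^{-1/2}}{\mathbb E(1-h_1)^{-1/2}}\le\sqrt{\frac q{1-h}} .$$
This gives $\Pr(x<\rho'\le3x)\le(1+o(1))\pi$. Also $\mathbb E[q/(1-h_1)]=q(n-2)/(d-2)$ is bounded. So Cauchy–Schwarz and (13) give
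$$\Pr(\rho'>3x)\le C\Pr(\rho_1>3x)^{1/2}=o(\pi).$$
Therefore $\Pr(\rho_1>x,\rho_2>x)\le\pi\Pr(\rho'>x)\le(1+o(1))\pi^2$. Chebyshev's inequality for $\#\{i:\rho_i>x\}$ proves (14).

Suppose $m/\log n\to\infty$. Then (13), a union bound and (14) give $\sqrt{m/\log n}\,\|\rho\|_\infty\to2$ in probability. Theorem 1(b) with $\varepsilon=C\sqrt{\log n/m}$ transfers this limit to $w$.

Conversely, suppose $\|w-\mathbf 1\|_\infty\to0$ in probability. Part (a) forces $m\to\infty$. By (12) and (5), $\|\rho\|_\infty\to0$ in probability. Choose $x\to0$ so slowly that $mx^2\to\infty$ and $\Pr(\|\rho\|_\infty>x)\to0$. If $m=O(\log n)$ along a subsequence, then (13) gives $n\pi\to\infty$ along it. This contradicts (14). ∎

### Proof of Theorem 4

*Sufficiency.* The tail condition gives $\mathbb E|\xi|^3<\infty$, so (M) follows from Rosenthal's inequality. By Theorem 1(a), it suffices to prove $n\delta(\varepsilon\sqrt m)\to0$ for each fixed $\varepsilon>0$.

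With $A=B^\top B$ we have $(|By|-\|B\|_F)^2\le|y^\top Ay-\operatorname{tr}A|$. So it suffices to show that, for each fixed $\nu>0$,
$$\Pr(|y^\top Ay-\operatorname{tr}A|>\nu p)=o(1/p)$$
uniformly over symmetric $A$ with $\|A\|\le1$. Write $y=(\xi_1,\dots,\xi_p)$.

For the off-diagonal part, two applications of the Burkholder and Minkowski inequalities give
$$\Big\|\sum_{j<l}A_{jl}\xi_j\xi_l\Big\|_{L^3}\le C\|A\|_F\le C\sqrt p .$$
By Markov's inequality, this part contributes $O(p^{-3/2})$ to the probability.

For the diagonal part, let $Z_j=\xi_j^2\mathbf 1\{\xi_j^2\le p\}$. The tail condition gives
$$\Pr(\exists j:Z_j\ne\xi_j^2)=o(1/p),\qquad \mathbb EZ_j\to1,\qquad \mathbb EZ_j^2=O(\log p),\qquad \mathbb EZ_j^4=o(p^2).$$
The fourth moment of $\sum_jA_{jj}(Z_j-\mathbb EZ_j)$ is therefore $o(p^3)$. Markov's inequality gives the required bound $o(1/p)$.

*Necessity.* Suppose $t_k^4\Pr(|\xi|>t_k)\ge c$ for some sequence $t_k\to\infty$. Fix $M$ with $M/(M+6)>\gamma_0$, and take $n=\lfloor t_k^2/M\rfloor$. With probability bounded away from zero, one of the $np$ entries has square greater than $Mn$.

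Scan the entries in a fixed order, and condition on the first such entry being $y_{ij}$. Every other entry has conditional second moment at most $1$. So $\sum_{l\ne i}y_{lj}^2\le2n$ with conditional probability at least $\frac12$. If also $\|w-\mathbf 1\|_\infty\le\frac12$, then (1) and Cauchy–Schwarz give
$$\gamma=w_iy_i^\top\Big(\sum_lw_ly_ly_l^\top\Big)^{-1}y_i\ge\frac{w_iy_{ij}^2}{\sum_lw_ly_{lj}^2}\ge\frac M{M+6}.$$
This is false for large $k$. Hence $\Pr(\|w-\mathbf 1\|_\infty>\frac12)$ does not tend to zero. ∎

## 8. Maronna's estimator and the regularized Tyler estimator

Both proofs in this section use the monotone fixed-point argument of [CPS, RKN].

Let $u:[0,\infty)\to(0,\infty)$ be continuous and nonincreasing, with $\phi(z)=zu(z)$ nondecreasing. Assume that $\phi(z_0)=1$, and that near $z_0$ the function $\phi$ is strictly increasing with a Lipschitz inverse. Maronna's estimator solves
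$$\widehat\Sigma=\frac1n\sum_iw_i^{\rm Mar}x_ix_i^\top,\qquad w_i^{\rm Mar}=u\big(x_i^\top\widehat\Sigma^{-1}x_i/p\big).$$

**Proposition 10.** Let $C$ and $\varepsilon_0$ depend also on $u$. On the event of Theorem 1(a), Maronna's estimator exists, is unique, and satisfies
$$\max_i|w_i^{\rm Mar}-1/z_0|\le C(1-\gamma)\varepsilon .$$

*Proof.* Solutions correspond to fixed points of the monotone map
$$H_j(z)=\frac1px_j^\top\Big(\frac1n\sum_iu(z_i)x_ix_i^\top\Big)^{-1}x_j .$$
For a scalar $v>0$ we have $H_j(v\mathbf 1)=vh_j/(\gamma\phi(v))$. Put $\nu=\max_j|h_j/\gamma-1|=q\|\rho\|_\infty\le Cq\varepsilon$ and $z_\pm=\phi^{-1}(1\pm\nu)$. Then $H$ maps the box $[z_-,z_+]^n$ into itself, so it has a fixed point by Brouwer's theorem.

Let $z$ be any fixed point. Comparing it with $(\max z)\mathbf 1$ and $(\min z)\mathbf 1$ gives $\phi(\max z)\le1+\nu$ and $\phi(\min z)\ge1-\nu$. So $z$ lies in the box, and $u(z_i)=\phi(z_i)/z_i=1/z_0+O(\nu)$.

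Suppose $z\ne z'$ are fixed points. We may assume $\beta=\max_jz_j/z_j'>1$. Since $\phi(\beta z_j')>\phi(z_j')$ for all $j$, we get $z\le H(\beta z')<\beta z'$ in every coordinate. This contradicts the definition of $\beta$. ∎

Now let the $y_i$ be i.i.d., and allow any $\gamma=p/n>0$. Let $\alpha>\max\{0,\gamma-1\}$. The regularized Tyler estimator solves
$$(1+\alpha)\widehat\Sigma=\frac1n\sum_iw_i^{\rm reg}x_ix_i^\top+\alpha I,\qquad w_i^{\rm reg}=\frac p{x_i^\top\widehat\Sigma^{-1}x_i}.$$
As in [RKN], assume $\|\Sigma\|\le\Lambda$ and $p^{-1}\operatorname{tr}\Sigma^{-1}\le\Lambda$. For $v>0$ put
$$R_i(v)=\Big(\frac1n\sum_{j\ne i}x_jx_j^\top+vI\Big)^{-1},\qquad Q_i(v)=\frac{x_i^\top R_i(v)x_i}p,\qquad Q=\mathbb EQ_1,\qquad Q_*=\frac1{1+\alpha-\gamma}.$$

**Proposition 11.** The following holds with constants depending only on $\gamma,\alpha,\Lambda$. The equation $Q(v_*)=Q_*$ has a unique root, and $v_*\in[c,C]$. For $0<\varepsilon\le\varepsilon_0$, with probability at least $1-2n\delta(\varepsilon\sqrt p)-4ne^{-cp\varepsilon^2}$, the estimator exists, is unique, and satisfies
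$$\max_i|w_i^{\rm reg}-\alpha/v_*|\le C\varepsilon .$$

*Proof.* Let $R=(n^{-1}\sum_jx_jx_j^\top+vI)^{-1}$. Cauchy–Schwarz gives $(\operatorname{tr}R)^2\le\operatorname{tr}(\Sigma R)\operatorname{tr}(\Sigma^{-1}R)\le\operatorname{tr}(\Sigma R_1)\,p\Lambda/v$. Together with Sherman–Morrison and Jensen's inequality, this yields
$$\frac{Q}{1+\gamma Q}\ge\mathbb E\frac{Q_1}{1+\gamma Q_1}=1-\frac vp\mathbb E\operatorname{tr}R\ge1-\sqrt{v\Lambda Q}.$$
If $Q(v)\le Q_*$, the left side is at most $1/(1+\alpha)$, which forces $v\ge c$. Also $Q(v)\le\Lambda/v$, and Cauchy–Schwarz gives $-Q'=p^{-1}\mathbb E\operatorname{tr}(\Sigma R_1^2)\ge Q^2/\Lambda$. This proves the claim about $v_*$, and shows that $(1/Q)'\ge1/\Lambda$.

Fix $v\ge v_*/2$. Apply the definition of $\delta$ to $B=R_i^{1/2}\Sigma^{1/2}$. Apply the bounded-differences inequality to $p^{-1}\operatorname{tr}(\Sigma R_i)$, which changes by at most $\Lambda/(pv)$ when one sample changes. Together these give $|Q_i(v)-Q(v)|\le C\varepsilon$, except with probability $\delta(\varepsilon\sqrt p)+2e^{-cp\varepsilon^2}$. Take $v_\pm=v_*\pm C'\varepsilon$ with $C'$ large. With the stated probability, $Q_i(v_+)\le Q_*\le Q_i(v_-)$ for all $i$. In particular, all $x_i\ne0$.

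In the variables $z_i=\alpha/w_i^{\rm reg}$, solutions are the fixed points of the monotone map
$$H_j(z)=\frac{1+\alpha}px_j^\top\Big(\frac1n\sum_i\frac{x_ix_i^\top}{z_i}+I\Big)^{-1}x_j .$$
We have $H_j(v\mathbf 1)=v(1+\alpha)Q_j(v)/(1+\gamma Q_j(v))$. So $H$ maps $[v_-,v_+]^n$ into itself and has a fixed point there. Finally, $H(\beta z)<\beta H(z)$ for $\beta>1$, which gives uniqueness as before. ∎

Inserting the bounds on $\delta$ from Section 7 into Propositions 10 and 11 gives the bounds of Theorems 1 and 4 of [RKN] with no density or small-ball assumption. Together with Corollary 2, this answers their question for all three estimators.
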